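# A Gap in the "$a$-theorem" for Four Dimensional Supersymmetric Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central charge $a$ is known to decrease under renormalization group (RG) flow in four dimensions. We study the size of the decrease in $N=1$ supersymmetric theories whose infrared central charge is computed by anomaly matching. For flows out of an asymptotically free fixed point it is at least $32/125$ of the central charge of a free chiral superfield, for any gauge group, matter content and superpotential. This constant is optimal. The decrease is also bounded below by a universal multiple of the square of the one loop $\beta$-function coefficient. Bounds of both kinds persist when any number of algebraically independent operators become free. We also obtain lower bounds for superpotential deformations and Higgsing of interacting fixed points.

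## 1. Introduction

An RG flow connects an ultraviolet (UV) fixed point to an infrared (IR) one. Cardy conjectured [1] that in four dimensions

$$\Delta a\equiv a_{UV}-a_{IR}>0 .\tag{1.1}$$

In $N=1$ theories $a$ is a combination of 't Hooft anomalies of the superconformal R-symmetry [2,3],

$$a=3\,{\rm tr}R^3-{\rm tr}R ,\tag{1.2}$$

and this symmetry is determined by $a$-maximization [4]. In the normalization (1.2) a free chiral superfield has $a=2/9$. The conventional normalization is smaller by a factor $3/32$.

Kutasov [5] imposed the constraints on $R$ with Lagrange multipliers, and derived (1.1) for flows that preserve the IR R-symmetry. Barnes, Intriligator, Wecht and Wright [6] extended his construction to theories in which composite operators become free. The inequality (1.1) has since been established without supersymmetry, using dilaton scattering [7], entanglement [8] and the averaged null energy condition [9]. A non-perturbative positive metric on coupling space is now available as well [10].

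These arguments fix the sign of $\Delta a$. Much less is known about its size. For a class of gapped theories there are numerical lower bounds [11]. The work closest to ours is that of Buican [12], who showed that superpotential deformations of interacting $N=1$ theories can have arbitrarily small $\Delta a$. He also noticed that $\Delta a$ stays of order one in weakly coupled large $N_c$ supersymmetric QCD (SQCD). He argued that asymptotically free gauge fields never give a parametrically small $\Delta a$, provided that the interpolating $a$-function is not fine-tuned.

In this note we prove a sharp form of this expectation, in a class of flows that includes the asymptotically free flows of [5]. Suppose that the UV fixed point is free, and that the gauge group has an asymptotically free simple factor $G$ with one loop coefficient $b$. We will show that

$$\Delta a\ \ge\ \frac{64}{1125}\,,\qquad\qquad \Delta a\ \ge\ \frac{217}{4050}\,b^2 .\tag{1.3}$$

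The first bound is saturated only by $SU(2)$ with one field of spin $3/2$, and the second only by $E_8$ with two adjoints, up to neutral spectators. In the conventional normalization the gap is $2/375$. The main observation is that the $W=0$ solution of [5] is a global extremum over a large range of R-charges. This reduces the problem to group theory.

We state the assumptions and prove (1.3) in section 2. In section 3 we allow algebraically independent operators to decouple, and show that the gap is unchanged while $\Delta a\geq b^2/72$. Section 4 treats interacting UV fixed points. There we strengthen the general result of [5] for superpotentials, and show that in a wide class of theories Higgsing costs a fixed amount of $a$ per broken generator. Section 5 discusses what remains open.

## 2. Gauge theories with a free UV fixed point

### 2.1. The basic inequality

Let the gauge group be ${\cal G}=G\times G'$, with $G$ simple and $G'$ arbitrary. Decompose the chiral superfields into irreducible representations $r_i$ of $G$, singlets included. We denote their dimensions by $|r_i|$, their indices by $T_i$, and their quadratic Casimirs by $C_i=|G|T_i/|r_i|$. The fundamental of $SU(N)$ has index $1/2$, and the adjoint of $G$ has index $h$. Define

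$$T=\sum_iT_i,\qquad b=3h-T,\qquad q_i=\frac{T_i}{|r_i|},\qquad Q=\sum_iT_iq_i .\tag{2.1}$$

We take $G$ to be asymptotically free, $b>0$. The number $2T$ must be even, since otherwise the $SU(2)$ subgroup associated with a long root would have a global anomaly [13]. Hence $b$ is a positive integer.

We make two assumptions. The first is that the IR central charge is given by anomaly matching,

$$a_{IR}=2|{\cal G}|+\sum_i|r_i|\,a_1(R_i),\qquad a_1(R)=3(R-1)^3-(R-1),\tag{2.2}$$

with R-charges $R_i<5/3$. The second is that the coupling of $G$ is not relevant in the IR,

$$h+\sum_iT_i(R_i-1)\le0 .\tag{2.3}$$

Equality in (2.3) is the usual anomaly constraint. Strict inequality allows $G$ to become IR free. The superpotential is arbitrary and will play no role. The gauge theory flows of [5] have $R_i\le1$ and satisfy both assumptions.

Write $R=\frac23-u$ and define

$$g(R)=\frac29-a_1(R)=3u^2(1+u).\tag{2.4}$$

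Then (2.2) and (2.3) become

$$\Delta a=\sum_i|r_i|\,g(R_i),\qquad\qquad \sum_iT_iu_i\ge\frac b3 .\tag{2.5}$$

Every term in $\Delta a$ is non-negative, as noted in [3].

For gauge group $G$ and $W=0$, the solution of [5] is

$$R_i^0=\frac23-u_i^0=1-\frac13\sqrt{1+\lambda q_i}\,,\qquad \sum_iT_iu^0_i=\frac b3 .\tag{2.6}$$

The second equation has a unique solution $\lambda>0$, because (2.5) requires $T>0$. Note that $6u_i^0+9(u_i^0)^2=\lambda q_i$. Let

$$\delta=\sum_i|r_i|\,g(R_i^0).\tag{2.7}$$

Since $g$ is cubic, we have the identity

$$g(R)-g(R^0)-\left(6u^0+9(u^0)^2\right)(u-u^0)=3(u-u^0)^2(1+u+2u^0).\tag{2.8}$$

The right hand side is non-negative for $R<5/3$ and $u^0\ge0$, and vanishes only at $u=u^0$. Multiplying by $|r_i|$ and summing gives

$$\Delta a\ \ge\ \delta+\lambda\sum_iT_i(u_i-u_i^0)\ \ge\ \delta ,\tag{2.9}$$

with equality only if $R_i=R_i^0$ for all $i$. Finally, $u_i^0>0$ for the charged fields, so the Cauchy–Schwarz inequality gives

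$$\delta>3\sum_i|r_i|(u_i^0)^2\ge\frac3Q\Big(\sum_iT_iu_i^0\Big)^2=\frac{b^2}{3Q}\,.\tag{2.10}$$

It remains to bound $Q$.

### 2.2. Group theory

Only representations with $T_i<3h$ can occur. They can be read off from the complete tables of asymptotically free representations in [14], where the index is twice ours. We list the non-trivial ones up to outer automorphisms, with the index in parentheses. The symbols $\Lambda^k$ and $S^k$ denote irreducible antisymmetric and symmetric tensors.

| $G$ | $h$ | $T_{\max}$ | representations |
|---|---|---|---|
| $SU(N)$ | $N$ | $3N-1$ | $\mathbf N\,(\frac12)$, $\Lambda^2(\frac{N-2}2)$, $S^2(\frac{N+2}2)$, adj $(N)$; $\Lambda^3(\frac{(N-2)(N-3)}4)$ for $6\le N\le16$; $\mathbf{70}(10),\mathbf{126}(\frac{35}2),\mathbf{210}(28)$ for $N=8,9,10$; $\mathbf{20}(\frac{13}2),\mathbf{40}(11),\mathbf{70}(\frac{33}2)$ for $N=4,5,6$; $\mathbf{20'}(8)$, $\mathbf{45}(12)$ for $N=4,5$; $S^3=\mathbf 4(5),\mathbf{10}(\frac{15}2),\mathbf{20''}(\frac{21}2),\mathbf{35}(14)$ for $N=2,3,4,5$ |
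| $Sp(n)$, rank $n\ge2$ | $n+1$ | $3n+2$ | $\mathbf{2n}(\frac12)$, $\Lambda^2(n-1)$, adj $(n+1)$; $\mathbf{14}(7),\mathbf{16}(6)$ for $n=2$; $\mathbf{14'}(\frac52)$ for $n=3$; $\mathbf{42}(7),\mathbf{48}(7)$ for $n=4$; $\mathbf{110}(\frac{27}2)$ for $n=5$ |
| $SO(N)$, $N\ge7$ | $N-2$ | $3N-7$ | $\mathbf N(1)$, adj $(N-2)$, $S^2(N+2)$; spinor $(\dim/8)$ for $N\le18$; $\mathbf{35}(10),\mathbf{48}(14)$ for $N=7$; $\mathbf{56}(15)$ for $N=8$ |
| $G_2$ | 4 | 11 | $\mathbf 7(1),\mathbf{14}(4),\mathbf{27}(9)$ |
| $F_4$ | 9 | 24 | $\mathbf{26}(3),\mathbf{52}(9)$ |
| $E_6$ | 12 | 33 | $\mathbf{27}(3),\mathbf{78}(12)$ |
| $E_7$ | 18 | 48 | $\mathbf{56}(6),\mathbf{133}(18)$ |
| $E_8$ | 30 | 60 | $\mathbf{248}(30)$ |

Here $T_{\max}$ is the largest total index compatible with $b>0$. Let $q_{\max}$ be the largest $q_i$ in a given row, and set $P=T_{\max}q_{\max}$. Clearly $Q\le P$. We go through the rows in turn.

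For $SU(N)$, every representation other than $S^3$ has $(3N-1)q_i<9/2$. For $S^3$ this product equals $25/4,\ 6,\ 231/40,\ 28/5$ when $N=2,3,4,5$. If an $SU(3)$ theory contains a $\mathbf{10}$, there is room for at most one further triplet, so $Q\le\frac{45}8+\frac1{12}$. If an $SU(2)$ theory contains a $\mathbf 4$, it has no other charged field.

For $Sp(n)$ one finds $P\le4$. For $G_2$, $F_4$ and $E_6$, $P$ equals $11/3$, $54/13$ and $66/13$.

For $SO(N)$, $q_{\max}=2/(N-1)$, except at $N=18$ where the spinor gives $1/8$. Thus $P<6$ always, and $P\le11/2$ for $N\le17$. At $N=18$ there is at most one spinor. If it is present, $Q\le4+\frac{30}{17}$, and otherwise $Q\le6-\frac8{17}$. For $N\ge19$ there are only vectors and at most two two-index tensors, so

$$Q\le\frac{3N-7}N+2(N+2)\Big(\frac2{N-1}-\frac1N\Big)=5+\frac{N+11}{N(N-1)}\,.\tag{2.11}$$

For $E_7$, $P=864/133$, and the largest $Q$ is $117/19$, reached with two adjoints and two $\mathbf{56}$'s. For $E_8$, $P=225/31$, and a single adjoint gives $Q=225/62$.

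We conclude that $Q\le29/5$, and hence $\delta>\frac5{87}b^2$, with three exceptions:

- For $E_7$, $b\ge6$ and $\delta>\frac{19}{351}b^2$.
- For $SU(2)$ with a $\mathbf 4$, $b=1$, $R^0=3/5$ and $\delta=4g(3/5)=\frac{64}{1125}$.
- For $E_8$ with two adjoints, $b=30$, $R^0=1/2$ and $\delta=496\,g(1/2)=\frac{217}{4050}b^2$.

Since $\frac5{87}>\frac{64}{1125}>\frac{19}{351}>\frac{217}{4050}$, this and (2.9) prove (1.3), including the cases of equality.

We add three comments.

(1) The assumptions are needed only for the first stage of a cascade. Suppose the fixed point (2.2) is deformed further, by any relevant operator or expectation value. By [7], $a$ can only decrease. The bounds (1.3) therefore hold for the total flow, even if the later stages have accidental symmetries or break supersymmetry.

(2) The gap is extensive in the number of gauge couplings. Suppose (2.3) holds for several asymptotically free factors $G_A$. Consider a field charged under $m$ of them, and let $d\geq2$ be the smallest dimension among its $m$ representations. Every non-trivial entry of the table has dimension at least $h$ and index at least $1/2$. Asymptotic freedom of the corresponding factor then requires $\frac12d^{\,m-1}<3d$, so $m\le4$. Applying (2.9) to the fields charged under each factor gives

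$$\Delta a\ge\frac14\sum_A\delta_A .\tag{2.12}$$

(3) The first bound in (1.3) is saturated by the model of [15], if it flows to the interacting fixed point with $R=3/5$. This is the current understanding [16,17]. The validity of the bound does not depend on it.

Two examples illustrate the result. The first is SQCD, for which $b=3N_c-N_f$ and

$$\delta=\frac{2N_c\,b^2}{3N_f}\Big(1+\frac b{3N_f}\Big).\tag{2.13}$$

For $b=1$ and large $N_c$ this tends to $2/9$, in agreement with [12].

The second is $SO(N)$ with two symmetric tensors and $N-11$ vectors. It has $b=1$ and saturates (2.11). The trial charges $u_i=q_i/3Q$ are of order $1/N$ and satisfy the constraint in (2.5). Inserting them in (2.9), and using (2.10), we find $\delta\to1/15$ as $N\to\infty$. There are finitely many choices of charged matter for each group, so the estimates above show that no infinite sequence of distinct choices has a smaller limit. These fixed points become arbitrarily weakly coupled, and $1/15$ exceeds the gap by only $17\%$.

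## 3. Models with decoupled operators

When a gauge invariant chiral operator ${\cal O}_k$ has charge $\rho_k<2/3$, it is believed to become free. The prescription of [18] then adds $g(\rho_k)$ to (2.2), so that

$$\Delta a=\sum_i|r_i|\,g(R_i)-\sum_kg(\rho_k).\tag{3.1}$$

The new terms have the wrong sign, and their number can grow with the rank of $G$. In [6] the positivity of (3.1) was deduced by following an interpolating function along the flow. We will instead bound (3.1) directly, by counting operators.

We keep (2.3) and assume that $0\le R_i<5/3$. We also assume that the ${\cal O}_k$ are algebraically independent polynomials in the elementary fields. Elementary singlets with $R_i<2/3$ are included among the ${\cal O}_k$.

For $0\le x<2/3$, let $V(x)$ be the space of fields with $R_i\le x$, and let $n(x)$ be the number of operators with $\rho_k\le x$. Let $d(x)$ be the complex dimension of a generic $G_{\mathbb C}$ orbit in $V(x)$.

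Since no R-charge is negative, an operator with $\rho_k\le x$ is a function on $V(x)$. By algebraic independence, the differentials of these $n(x)$ functions are linearly independent at a generic point. By gauge invariance, they annihilate the tangent space of the orbit. Hence

$$n(x)\le\dim V(x)-d(x).\tag{3.2}$$

For $R\le2/3$ we have $g(R)=\int_R^{2/3}[9(1-x)^2-1]\,dx$, with a non-negative integrand. Insert this in (3.1), drop the non-negative terms with $R_i\ge2/3$, and use (3.2). The result is

$$\Delta a\ \ge\ \int_0^{2/3}dx\,\big[9(1-x)^2-1\big]\,d(x).\tag{3.3}$$

In other words, the free operators can never compensate for the directions along the gauge orbit.

To establish the gap, we distinguish two cases. If some charged field has $R_i<1/3$, then $d(x)\ge1$ for $x\ge1/3$, and (3.3) gives $\Delta a\ge g(1/3)=4/9$.

Suppose instead that all charged fields have $R_i\ge1/3$. A $G$-invariant has no term linear in the charged fields, and terms of higher degree have charge at least $2/3$. The ${\cal O}_k$ therefore depend only on the $G$-singlets. The same counting, restricted to the singlets, shows that their contribution to (3.1) is at least $\sum_kg(\rho_k)$. The charged fields contribute at least $\delta$, by (2.9). In both cases $\Delta a\ge64/1125$.

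To get a bound that grows with $b$, we need to estimate the size of a generic orbit. The index is known to control this [19]. The following simple estimate is enough for us. A representation $V$ with total index $T_V$ has generic orbit dimension

$$d\ \ge\ \frac{T_V}{T_V/|G|+q_{\max}}\,.\tag{3.4}$$

To prove it, let $v\in V$ be a standard complex Gaussian vector, and let $t^a$ be the generators of $G$. The matrix $M^{ab}=v^\dagger t^at^bv$ is the Gram matrix of the tangent vectors to the orbit. Its rank is at most $d$, so $({\rm tr}M)^2\le d\,{\rm tr}M^2$. Wick's theorem gives

$$\langle{\rm tr}M\rangle=|G|T_V,\qquad \langle{\rm tr}M^2\rangle=|G|T_V^2+\sum_{i\in V}|r_i|C_i^2\le|G|T_V^2+|G|^2T_Vq_{\max}.\tag{3.5}$$

Now (3.4) follows from $\langle{\rm tr}M\rangle^2\le d\,\langle{\rm tr}M^2\rangle$.

Let $T(x)\le T$ be the index of $V(x)$. Insert (3.4) in (3.3), and use $9(1-x)^2-1\ge6(\frac23-x)$. This gives

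$$\Delta a\ge\frac{\int_0^{2/3}6(\frac23-x)\,T(x)\,dx}{T/|G|+q_{\max}}=\frac{3\sum_{u_i>0}T_iu_i^2}{T/|G|+q_{\max}}\ge\frac{b^2}{3\,(T^2/|G|+Tq_{\max})}\,,\tag{3.6}$$

where the last step uses Cauchy–Schwarz and (2.5).

The quantity $T_{\max}^2/|G|$ is less than $9$ for $SU(N)$, $Sp(n)$ and $G_2$. It is less than $15$ for $F_4$, $E_6$ and $E_8$, less than $18$ for $SO(N)$, and equal to $2304/133$ for $E_7$. With the values of $P$ in section 2.2, we get $T^2/|G|+Tq_{\max}\le24$ in every case. Thus

$$\Delta a\ \ge\ \max\Big(\frac{64}{1125},\ \frac{b^2}{72}\Big).\tag{3.7}$$

The inequality (3.3) can be saturated. In SQCD with $N_f=N_c$ the quarks have $R=0$, and $d(x)=N_c^2-1$. At a point of the deformed moduli space [20] there are $N_c^2+1$ free chiral superfields. Hence $\Delta a=\frac{20}9(N_c^2-1)$, which is exactly the right hand side of (3.3).

## 4. Models with an interacting UV fixed point

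### 4.1. Superpotential deformations

The examples of [12] rule out a universal gap for these flows. There is nevertheless a lower bound in terms of UV data.

Consider any $N=1$ superconformal theory with flavor charges $F_I$. Let $\tau_{IJ}=-3\,{\rm tr}RF_IF_J$ be the positive definite matrix of current two point functions [2]. Perturb the theory by $W={\cal O}$, where ${\cal O}$ has R-charge $2-\epsilon$ and flavor charges $e_I$, and define $|e|^2=(\tau^{-1})^{IJ}e_Ie_J$.

As in [5], we assume that the IR R-symmetry is $R+s_*^IF_I$. Here $e\cdot s_*=\epsilon$, and $s_*$ is a local maximum of

$$a(s)-\lambda_*(\epsilon-e\cdot s)\tag{4.1}$$

with respect to all the $s^I$, or a limit of such maxima. Along the line $s=ts_*$ the trial central charge is

$$f(t)=a_{UV}-3\tau t^2+3kt^3,\qquad \tau=\tau_{IJ}s_*^Is_*^J,\qquad k={\rm tr}(s_*\cdot F)^3.\tag{4.2}$$

Thus $\Delta a=3\tau-3k$, a formula that also appears in [12]. The maximum condition gives $f''(1)\le0$, that is, $k\le\tau/3$. The constraint $e\cdot s_*=\epsilon$ gives $\tau\ge\epsilon^2/|e|^2$. Therefore

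$$\Delta a\ \ge\ 2\tau\ \ge\ \frac{2\epsilon^2}{|e|^2}\,.\tag{4.3}$$

A mass term for a free field has $\epsilon=2/3$, $|e|^2=4$ and $\Delta a=2/9$, so the coefficient is optimal.

The first inequality also shows that a small $\Delta a$ forces all R-charges to change little. For an operator with flavor charges $e'_I$, the change is at most $|e'|\sqrt{\Delta a/2}$.

Some flows end on a second branch of solutions [6,21], where (4.1) is stationary but not maximal. Stationarity alone gives $f'(1)=-\lambda_*\epsilon$, and hence

$$\Delta a=\tau+\frac13\lambda_*\epsilon .\tag{4.4}$$

As long as $\lambda_*\ge0$, we still have $\Delta a\ge\epsilon^2/|e|^2$. This too is optimal. For $N_S$ singlets coupled to the mesons of SQCD, $|e|^2=1/N_S$ and $\Delta a=3N_S\epsilon^2(1-\epsilon)$ [21]. At the lower end of the conformal window $\epsilon\to2/3$, and the bound is approached.

### 4.2. Higgsing

Higgsing was left open in [5]. The difficulty, described in [6], is that the eaten fields lower $a$ while the uneaten ones raise it. We now compare the two effects.

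Start at the $W=0$ fixed point (2.6) of a simple group $G$, with matter space $V$. Set

$$\nu=\frac\lambda{|G|},\qquad \psi(x)=\frac29(1+x)^{3/2}.$$

Equation (2.8) is equivalent to the statement that

$$a_1(R)+x(1-R)\le\psi(x)\qquad(R<5/3,\ x\ge0),\tag{4.5}$$

with equality at $R=1-\frac13\sqrt{1+x}$. It follows that

$$a_{UV}=2|G|+\sum_i|r_i|\,\psi(\nu C_i)-\nu h|G| .\tag{4.6}$$

Now break $G$ to a subgroup $H$ along a flat direction. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$, with $m=\dim\mathfrak m$. As a representation of $H$, $V={\cal N}\oplus\mathfrak m_{\mathbb C}$, where ${\cal N}$ is the uneaten matter. Let $C'=\sum_{a\in\mathfrak h}t^at^a$, with the generators normalized as in $G$.

We assume that the low energy theory satisfies (2.2) with charges $R'<5/3$, and satisfies (2.3) for each simple or abelian factor of $H$. Summing the latter conditions gives ${\rm Tr}_{\mathfrak h}C'+{\rm Tr}_{\cal N}(R'-1)C'\le0$. Together with (4.5), this implies

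$$a_{IR}\le2|H|+{\rm Tr}_{\cal N}\,\psi(\nu C')-\nu\,{\rm Tr}_{\mathfrak h}C' .\tag{4.7}$$

The structure constants are totally antisymmetric, and those with exactly two indices in $\mathfrak h$ vanish. Splitting the adjoint Casimir accordingly, we find

$${\rm Tr}_{\mathfrak h}C'=h|H|-{\rm Tr}_{\mathfrak m}C',\qquad {\rm Tr}_{\mathfrak m}C'\le\frac{hm}2 .\tag{4.8}$$

Define $\chi(x)=2+\psi(x)-x$. Subtracting (4.7) from (4.6) gives

$$\Delta a\ge{\rm Tr}_{\mathfrak m}\,\chi(\nu C')+\sum_i{\rm Tr}_{r_i}\big[\psi(\nu C_i)-\psi(\nu C')\big]-\nu hm .\tag{4.9}$$

On a charged $r_i$ we have $0\le C'\le C_i$ and ${\rm Tr}_{r_i}(C_i-C')=mT_i$. By convexity of $\psi$, the $i$-th term of the sum is at least

$$\frac{mT_i}{C_i}\Big[\psi(\nu C_i)-\frac29\Big]=\frac m{|G|}\,|r_i|\Big[\psi(\nu C_i)-\frac29\Big].$$

By (4.6), $\delta=\nu h|G|-\sum_i|r_i|[\psi(\nu C_i)-\frac29]$. The last two terms of (4.9) therefore add up to at least $-m\delta/|G|$.

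The function $\chi$ is convex, and it decreases on $[0,8]$. For $\nu h\le16$, Jensen's inequality and (4.8) give

$$\Delta a\ \ge\ m\left[\chi\Big(\frac{\nu h}2\Big)-\frac\delta{|G|}\right].\tag{4.10}$$

To bound the bracket, put $y_i=1-R_i^0$. Then $\nu C_i=9y_i^2-1$ and $\sum_iT_iy_i=h$, and (2.7) becomes

$$\frac\delta{|G|}=\nu\sum_iT_iy_i\,w(y_i)\le\nu h\max_iw(y_i),\qquad w(y)=\frac13-\frac2{9y(3y+1)}\,.\tag{4.11}$$

The function $w$ is increasing. We obtain a gap in two broad classes of theories.

(1) Suppose all $R^0_i\ge1/2$. Then $\nu C_i\le5/4$ and $w\le7/45$. Every non-trivial entry of the table has $C_i\ge3h/8$, so $\nu h\le10/3$. The bracket in (4.10) is at least $\chi(5/3)-\frac{14}{27}$, and

$$\Delta a>\frac34\dim(G/H).\tag{4.12}$$

(2) Suppose all $R^0_i\ge1/3$, and some field has $C_i\ge2h/3$, as an adjoint does. Then $\nu h\le9/2$ and $w\le2/9$. The bracket is at least $\chi(9/4)-1$, and

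$$\Delta a>\frac1{20}\dim(G/H).\tag{4.13}$$

Neither constant depends on the group or on the pattern of symmetry breaking. We do not claim that they are optimal.

## 5. Generalizations

Unlike the general $a$-theorem, our bounds rely on an anomaly formula for $a_{IR}$, apart from the later stages of a cascade. It is natural to ask whether a gap exists without it. The following argument makes the suggestion of [12] quantitative. It rests on an assumption about perturbation theory that we have not proved.

Consider a simple gauge group and a single coupling $\alpha$. The sum rules of [7,10] express $\Delta a$ as an integral of a non-negative function over all scales. At weak coupling they reduce to $da/d\alpha=K(\alpha)\beta(\alpha)$ [10,22], where $\beta\simeq-b\alpha^2/2\pi$ and $K\simeq4|G|/3\alpha^2$ [5,6].

Assume that there are constants $x_0$ and $c$, independent of the theory, with the following property. For $h\alpha\le x_0$, $K$ is at least half its leading value, and $|\beta+b\alpha^2/2\pi|\le c\,h^2\alpha^3$. This is what 't Hooft counting suggests.

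Keep only the part of the flow with $\alpha\le\alpha_m=\min(x_0/h,\ b/4\pi ch^2)$. There $|\beta|\ge b\alpha^2/4\pi$. Using $b\le4h$ and $|G|\ge h^2/4$, we get

$$\Delta a\ge\frac{|G|\,b\,\alpha_m}{6\pi}\ge\frac{b^2}{96\pi}\min\Big(x_0,\frac1{\pi c}\Big),\tag{5.1}$$

whatever happens at strong coupling. The same estimate applies to non-supersymmetric gauge theories with fermions, where $b\ge1/3$. It does not determine the optimal constant.

Several cases lie outside our proofs:

(1) Section 3 does not cover negative R-charges or algebraically dependent free operators. The mesons in the free magnetic phase of SQCD are an example of the latter.

(2) The Higgsing bounds do not cover the whole conformal window of theories whose charged fields all have $C_i<2h/3$. They also assume a vanishing superpotential.

(3) The constant $1/72$ in (3.7) is unlikely to be optimal. We do not know whether the second bound in (1.3) survives decoupling unchanged.
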